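\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,array}
\usepackage[linktocpage,colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\rankv}{\operatorname{\underline{rank}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\type}[1]{\widetilde{\mathbb{#1}}}
\newcommand{\T}{\mathbb{T}}
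\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ep}{\varepsilon}
\newcommand{\hQ}{\widehat{Q}}

\title[$\tau$-locally free modules of affine type]
{Affine root systems, orders on the projective line and $\tau$-locally free modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a Geiss-Leclerc-Schr\"oer algebra of affine type, with any symmetriser and any orientation. We prove that its preprojective algebra is finite over its centre, and that $H$ is derived equivalent to a sheaf of orders on the projective line over a truncated polynomial ring. The regular $\tau$-locally free $H$-modules correspond to the indecomposable torsion sheaves of finite projective dimension. It follows that they all lie in stable tubes, which rules out the components of the form $\Z\mathbb{A}_\infty$ left open by Lin and Su. In characteristic different from $2$ and $3$, we give the order at every point by a quiver with relations. This classifies the $\tau$-locally free modules in all affine types, tame or wild, in terms of one family of local algebras, and describes their rank vectors modulo the minimal imaginary root.
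\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

After Gabriel's Theorem \cite{Gab} on Dynkin quivers, the next complete picture in quiver representation theory was that of affine quivers and affine valued quivers, see Dlab-Ringel \cite{DR}. Their indecomposable representations are preprojective, preinjective or regular, and the regular ones form a family of tubes. Geigle-Lenzing \cite{GL} explained this for quivers by a derived equivalence with a weighted projective line, under which regular modules become torsion sheaves. The algebraic counterpart is the theorem of Baer-Geigle-Lenzing \cite{BGL} that the preprojective algebra is noetherian.

Geiss-Leclerc-Schr\"oer \cite{GLS1} attached an Iwanaga-Gorenstein algebra $H$ and a preprojective algebra $\Pi$ to a symmetrisable Cartan matrix $C$ with a symmetriser and an orientation. They proved Gabriel's Theorem for the $\tau$-locally free $H$-modules, and conjectured that the rank vectors of these modules are always the positive roots \cite[Conjecture 5.3]{GLS2}.

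In affine type, the following is known. Huang-Lin-Su \cite{HLS} treated type $\type{C}_n$ with minimal symmetriser. Lin-Su \cite{LS} realised all positive roots, and found tubes with non-rigid mouth modules which give counterexamples to the conjecture. They showed that a regular $\tau$-locally free module lies in a tube or in a component of the form $\Z\mathbb{A}_\infty$, and left open both the existence of the latter and the classification \cite[\S 6.5]{LS}. Pfeifer \cite{Pf} described the generic locally free modules for the minimal symmetriser in characteristic $0$. Recently, Dong-Lin-Lu-Ruan \cite{DLLR} classified the $\tau$-locally free modules when $H$ is representation-tame. This means that the symmetriser is minimal and $C$ is simply laced or of type $\type{C}_n$, $\type{CD}_n$ or $\type{B}_2$.

In this paper, we extend the theory of Dlab-Ringel and Geigle-Lenzing to all algebras $H$ of affine type. Let $D$ be the minimal symmetriser of $C$, let $k\geq 1$, and write $H(k)=H(C,kD,\Omega)$ and $\Pi(k)=\Pi(C,kD)$. Put $R=K[[\ep]]$ and $R_k=R/(\ep^k)$, where $K$ is the ground field. Let $N$ be the least common multiple of the weights of $C$ in Table \ref{tab}.

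\begin{theorem}[Theorem \ref{thm:period}]\label{A}
Over any field $K$, every regular $\tau$-locally free $H(k)$-module $M$ satisfies $\tau^NM\cong M$. Consequently, $M$ lies in a stable tube, and never in a component of the form $\Z\mathbb{A}_\infty$.
\end{theorem}

\begin{theorem}[Theorems \ref{thm:free}, \ref{thm:derived} and \ref{thm:class}]\label{B}
Let $K$ be algebraically closed.
\begin{itemize}
\item[(1)] $\Pi(k)$ is free of finite rank over a central polynomial subring $R_k[z_1,z_2]$. In particular, it is noetherian.
\item[(2)] There is a locally free sheaf of algebras $\cA$ on $\PP^1_R$, Azumaya at all but finitely many closed points, such that for every $k$,
\[D^b(\coh \cA/\ep^k\cA)\simeq D^b(\md H(k)).\]
\item[(3)] The regular $\tau$-locally free $H(k)$-modules correspond to the indecomposable $\cA/\ep^k\cA$-modules of finite length and finite projective dimension.
\end{itemize}
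\end{theorem}

The stalks of $\cA$ can be written down. Let $\zeta\in K$ be a primitive $r$-th root of unity. Denote by $A(p,r)$ the complete path algebra of the quiver with vertices $i\in\Z/p$, loops $a_i\colon i\to i$ and arrows $b_i\colon i\to i+1$, modulo the relations
\[b_ia_i=a_{i+1}b_i\quad (0\leq i<p-1),\qquad b_{p-1}a_{p-1}=\zeta a_0b_{p-1}.\]
Put $a=\sum a_i$ and $b=\sum b_i$. The centre of $A(p,r)$ is $K[[a^r,b^{pr}]]$.

\begin{theorem}[Theorem \ref{thm:local}]\label{C}
Let $K$ be algebraically closed of characteristic different from $2$ and $3$. The additive category generated by the regular $\tau$-locally free $H(k)$-modules is a direct sum of categories indexed by the points $x\in\PP^1(K)$. The summand at $x$ is equivalent to the category of modules of finite length and finite projective dimension over
\[A(p,r)/(a^m-b^l)^k,\]
and the ranks of its tubes divide $pr$. Here $(p,r,m,l)=(1,1,1,1)$, except at the at most three points listed in Table \ref{tab}.
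\end{theorem}

\begin{table}[ht]
\[
\begin{array}{l|l|l|l|l}
C & D & \hQ & \text{weights} & \text{exceptional points }(p,r,m,l)\\ \hline
\type{A},\type{D},\type{E} & (1,\dots,1) & \type{A},\type{D},\type{E} & (p_i) & (p_i,1,1,p_i)\text{ for each }p_i>1\\
\type{B}_n & (1,2,\dots,2,1) & \type{A}_{2n-1} & (n,n) & (n,1,2,n)\\
\type{C}_n & (2,1,\dots,1,2) & \type{D}_{n+2} & (2,2,n) & (n,1,1,n),\ (1,2,2,2)\\
\type{BC}_n & (1,2,\dots,2,4) & \type{D}_{2n+2} & (2,2,2n) & (n,2,2,4n)\\
\type{BD}_n & (2,\dots,2,1) & \type{D}_{2n} & (2,2,2n-2) & (n-1,2,2,2n-2),\ (2,1,1,2)\\
\type{CD}_n & (1,\dots,1,2) & \type{D}_{n+1} & (2,2,n-1) & (n-1,1,1,n-1),\ (2,1,2,2)\\
\type{F}_{41} & (1,1,1,2,2) & \type{E}_6 & (2,3,3) & (3,1,2,3),\ (2,1,1,2)\\
\type{F}_{42} & (2,2,2,1,1) & \type{E}_7 & (2,3,4) & (2,2,2,4),\ (3,1,1,3)\\
\type{G}_{21} & (1,1,3) & \type{D}_4 & (2,2,2) & (2,1,3,2)\\
\type{G}_{22} & (3,3,1) & \type{E}_6 & (2,3,3) & (1,3,3,3),\ (2,1,1,2)
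\end{array}
\]
\caption{The types are named as in \cite{LS}, with $\type{BC}_1=\type{A}_{11}$ and with $\type{A}_{12}$ in the first row. The weights are the tubular type of the unfolded quiver $\hQ$ of \S\ref{sec:unfold}.}\label{tab}
\end{table}

Let $\delta$ be the minimal positive imaginary root. The points with $p\geq2$ correspond to the inhomogeneous tubes of the valued quiver of type $C$. For such a point, let $\beta_i$, $i\in\Z/p$, be the roots at the mouth of that tube.

\begin{theorem}[Theorem \ref{thm:rank}]\label{D}
Let $K$ be as in Theorem \ref{C}. The rank vectors of the $\tau$-locally free modules at $x$ lie in $\Z\delta$ if $p=1$, and in $L_x=\Z\delta+\sum_i\Z\beta_i$ if $p\geq2$. If $p\geq 2$ and $kml>m+l$, then every class in $L_x/\Z\delta\cong\Z^{p-1}$ occurs.
\end{theorem}

For $p\geq2$, the inequality fails only when $k=1$ and either $m=1$ or $m=l=2$. In the first case the local algebra is hereditary. The second case occurs only in the types $\type{B}_2$ and $\type{CD}_n$ of \cite{DLLR}.

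We use several ideas from earlier work. The deformation of $H$ over $K[[\ep]]$ is due to Geiss-Leclerc-Schr\"oer \cite{GLS3}. Proposition \ref{prop:generic} was proved in characteristic $0$ by Pfeifer \cite{Pf}, who also used unfolded quivers. Our proof of it is a dimension count in the manner of Schofield \cite{Sc}. The view of a preprojective algebra as a homogeneous coordinate ring comes from \cite{BGL,Mi}. Orders such as $A(p,r)$ are familiar from the theory of orders on surfaces \cite{Ar,RV,CI}, although we do not use the classification results there.

The paper is organised as follows. In \S\ref{sec2}, we deform $\Pi$ to the preprojective algebra of an affine quiver, which produces central elements. In \S\ref{sec3}, we count their zeros on stable modules and prove that $\Pi$ is finite over its centre. In \S\ref{sec4}, we construct $\cA$ and prove Theorems \ref{A} and \ref{B}. Theorem \ref{C} is proved in \S\ref{sec5}, and Theorem \ref{D} in \S\ref{sec6}.

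\section{The algebras $H$ and $\Pi$ and their deformations}\label{sec2}

Throughout, $C=(c_{ij})$ is of affine type, $D=\operatorname{diag}(d_i)$ is its minimal symmetriser and $\Omega$ is an acyclic orientation. Unless stated otherwise, $K$ is algebraically closed. Modules are finitely generated left modules, and $(-)^*$ is the vector space dual. We put
\[s=\sum_i d_i\delta_i,\qquad F=K((\ep)).\]

\subsection{The algebras $\Pi_B$ and $\Lambda_B$}
For $c_{ij}<0$, let $g_{ij}=|\gcd(c_{ij},c_{ji})|$ and $f_{ij}=|c_{ij}|/g_{ij}$, so that $d_i=f_{ji}\gcd(d_i,d_j)$. Consider the quiver with a loop $\ep_i$ at each vertex $i$, and arrows $\alpha_{ij}^{(g)}\colon j\to i$ for $c_{ij}<0$ and $1\leq g\leq g_{ij}$. For a commutative ring $B$ with an element $\ep$, let $\Pi_B$ be its path algebra over $B$ modulo
\begin{itemize}
\item[(P1)] $\ep_i^{d_i}=\ep e_i$;
\item[(P2)] $\ep_i^{f_{ji}}\alpha_{ij}^{(g)}=\alpha_{ij}^{(g)}\ep_j^{f_{ij}}$;
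\item[(P3)] $\sum_{j,g}\sum_{f=0}^{f_{ji}-1}\operatorname{sgn}(i,j)\,\ep_i^f\alpha_{ij}^{(g)}\alpha_{ji}^{(g)}\ep_i^{f_{ji}-1-f}=0$ for each $i$.
\end{itemize}
Here $\operatorname{sgn}(i,j)$ is $1$ for $(i,j)\in\Omega$ and $-1$ otherwise. We grade $\Pi_B$ by giving degree $1$ to the arrows $\alpha^{(g)}_{ij}$ with $(i,j)\notin\Omega$, and degree $0$ to the other generators. Each $\Pi_{B,j}$ is a finitely generated $B$-module, and $\Pi_B$ is the tensor algebra of $\Pi_{B,1}$ over $\Lambda_B=\Pi_{B,0}$. For $B=R_k$, we recover the algebras $\Pi(k)$ and $H(k)$ of \cite{GLS1}.

\subsection{$\tau$-locally free modules}
In this subsection, $H=H(k)$, $\Pi=\Pi(k)$, and $K$ may be any field. An $H$-module $M$ is \emph{locally free} if each $M_i=e_iM$ is free over $K[\ep_i]/(\ep_i^{kd_i})$. The ranks form the vector $\rankv M$. An indecomposable module is \emph{$\tau$-locally free} if all its translates $\tau^jM$ are locally free. It is then preprojective, preinjective or \emph{regular}, where regular means that no translate is zero. Let $c$ be the Coxeter transformation.

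\begin{prop}[{\cite[Theorems 1.2, 1.6, 1.7 and \S 11]{GLS1}}]\label{prop:gls}\quad
\begin{itemize}
\item[(1)] $H$ is $1$-Iwanaga-Gorenstein. A module is locally free if and only if it has finite projective dimension, and then its projective and injective dimensions are at most $1$.
\item[(2)] $\Pi_1\cong\Ext^1_H(H^*,H)$ as bimodules. The left module $\Pi_j\cong\tau^{-j}H$ is locally free, with rank vector $c^{-j}(\rankv H)$, and has no injective summand.
\end{itemize}
\end{prop}

By (1), the Nakayama functor $H^*\otimes^{\mathrm L}_H-$ is an autoequivalence of $D^b(\md H)$ which preserves perfect complexes. Put $\T=H^*[-1]\otimes^{\mathrm L}_H-$.

\begin{lem}\label{lem:T}\quad
\begin{itemize}
\item[(1)] $\T\cong\RHom_H(\Pi_1,-)$ and $\T^{-1}\cong\Pi_1\otimes^{\mathrm L}_H-$. For $j\geq0$, we have $\T^{-j}H=\Pi_j$ and $\T^{j+1}H=\Pi_j^*[-1]$.
\item[(2)] An indecomposable locally free module $M$ is regular and $\tau$-locally free if and only if $\T^jM$ is a module for all $j\in\Z$. In this case, $\T^jM\cong\tau^jM$.
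\end{itemize}
\end{lem}

\begin{proof}
Let $M$ be locally free. The cohomology of $\T M$ is $\tau M$ in degree $0$ and $\Hom(M,H)^*$ in degree $1$. That of $\T^{-1}M$ is $\tau^{-1}M$ in degree $0$ and $\Hom(H^*,M)$ in degree $-1$. Recall that a module $Y$ has projective dimension at most $1$ if and only if $\Hom(H^*,\tau Y)=0$, and dually. Taking $Y=\Pi_{j+1}$ gives $\T^{-1}\Pi_j=\Pi_{j+1}$, and (1) follows. Taking for $Y$ the translates of a regular $\tau$-locally free module gives one implication in (2). For the other, the modules $\T^jM$ are perfect, and so locally free.
\end{proof}

\subsection{The unfolded quiver}\label{sec:unfold}
Let $\hQ$ have vertices $(i,t)$ with $1\leq t\leq d_i$. For $(i,j)\in\Omega$, it has $g_{ij}$ arrows $(j,t')\to(i,t)$ whenever $\lceil t/f_{ji}\rceil=\lceil t'/f_{ij}\rceil$. By inspection, $\hQ$ is a connected acyclic affine quiver of the type given in Table \ref{tab}. Its minimal imaginary root is $\widehat\delta(i,t)=\delta_i$. If $(p_i)$ are its weights, put
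\[N=\operatorname{lcm}(p_i),\qquad \kappa=N\Big(2-\sum_i(1-1/p_i)\Big)\geq 1.\]

\begin{lem}\label{lem:unfold}
Let $B$ be an algebraically closed field in which $\ep$ and all $d_i$ are non-zero. Then $\Pi_B$ is isomorphic, as a graded algebra, to the preprojective algebra of $\hQ$.
\end{lem}

\begin{proof}
Split $e_i$ into idempotents $e_{i,\xi}$, indexed by the eigenvalues $\xi$ of $\ep_i$, that is, by the $d_i$-th roots of $\ep$. Relation (P2) says that $\alpha_{ij}^{(g)}$ has a component from $(j,\eta)$ to $(i,\xi)$ only if $\xi^{f_{ji}}=\eta^{f_{ij}}$. The $d_i$ are totally ordered by divisibility, so the roots can be numbered in such a way that these components form the double of $\hQ$.

Multiply (P3) by $e_{i,\xi}$ on the left and by $e_{i,\xi'}$ on the right. For $\xi\neq\xi'$ we get zero, since a term through $j$ needs $\xi^{f_{ji}}=\xi'^{f_{ji}}$, and then $\sum_f\xi^f\xi'^{f_{ji}-1-f}=0$. For $\xi=\xi'$, multiply further by $\xi/d_i$. We get the usual preprojective relation, with each edge weighted by $\xi^{f_{ji}}/\gcd(d_i,d_j)$. This scalar is the same at both ends of the edge, and can be absorbed into one arrow.
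\end{proof}

\begin{prop}\label{prop:flat}
Let $i,j,t\geq0$.
\begin{itemize}
\item[(1)] $\rankv\Pi(k)_{tN}=\rankv H(k)+t\kappa s\delta$.
\item[(2)] $\Pi_{R,j}$ is free over $R$ and perfect over $\Lambda_R$, and $\Pi_{R,i}\otimes^{\mathrm L}_{\Lambda_R}\Pi_{R,j}\cong\Pi_{R,i+j}$.
\item[(3)] The central elements of $\Pi_R$ of degree $tN$ form an $R$-direct summand of $\Pi_{R,tN}$ of rank at least $t\kappa+1$.
\end{itemize}
\end{prop}

\begin{proof}
Let $B$ be an algebraic closure of $\mathbb{Q}(\ep)$. By \cite{GL}, $B\hQ$ is given by the endomorphisms of a tilting bundle $T$ on the weighted projective line with weights $(p_i)$. The simple sheaves at ordinary points have dimension vector $\widehat\delta$, so $T$ has rank $s$. If $\omega$ is the canonical bundle, then Lemma \ref{lem:unfold} and Serre duality give
\[\Pi_B\cong\bigoplus_{j\geq0}\Hom(T,T\otimes\omega^{-j}).\]
The bundle $\omega^{-N}$ is the pull-back of $\cO_{\PP^1}(\kappa)$. Hence the sections of $\omega^{-tN}$ give $t\kappa+1$ independent central elements of degree $tN$, and the dimension vector of $\Pi_{B,tN}$ exceeds that of $\Pi_{B,0}$ by $t\kappa s\widehat\delta$.

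A vertex of $\hQ$ over $i$ has $|c_{ij}|$ neighbours over $j$, counted with multiplicity. So, on vectors which are constant over each vertex of $C$, the Coxeter transformation of $\hQ$ is $c$. For the same reason, the dimension vector of $B\hQ$ is the vector of this kind given by $\rankv H(k)$. This proves (1), and also that $\dim_B\Pi_{B,j}=\dim_K\Pi(1)_j$.

Let $B_0$ be the localisation of $\Z[\ep]$ at the kernel of $\Z[\ep]\to K$, $\ep\mapsto0$. The module $\Pi_{B_0,j}$ has the same dimension at the closed and at the generic point of the local domain $B_0$. So it is free, and so is its base change $\Pi_{R,j}$. The rest of (2) holds modulo $\ep$ by Lemma \ref{lem:T}, and follows by Nakayama's Lemma.

Finally, the centre in degree $tN$ is the kernel of the linear map given by the commutators with the generators. This map is defined between free $B_0$-modules, and its rank over $F$ is at most its rank over $B$. This proves (3).
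\end{proof}

\section{Stable modules and the centre of $\Pi$}\label{sec3}

In this section, $H=H(1)$ and $\Pi=\Pi(1)$.

\subsection{The defect}
For any $H$-module $M$, put
\[\theta(M)=\sum_i\Big(\delta_i-\sum_{(i,j)\in\Omega}|c_{ij}|\delta_j\Big)\dim M_i.\]
Write $\chi$ for the Euler characteristic of a complex of vector spaces. The standard projective resolution \cite[\S 7]{GLS1} gives $\theta(M)=\chi(\RHom(V,M))$ for every locally free $V$ of rank $\delta$. As $c\delta=\delta$, the additive function $\theta$ is $\T$-invariant. Proposition \ref{prop:flat} (1) now gives
\begin{equation}\label{eq:chi}
\chi(\T^{tN}Y)=\chi(Y)+t\kappa s\,\theta(Y)\qquad (Y\in D^b(\md H),\ t\in\Z).
\end{equation}
Following \cite{Ki}, $M$ is \emph{semistable} if $\theta(M)=0$ and $\theta(U)\leq0$ for all submodules $U$. The semistable modules form an abelian category, whose simple objects are called \emph{stable}.

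\begin{lem}\label{lem:ss}\quad
\begin{itemize}
\item[(1)] $\theta(U)<0$ for every non-zero submodule $U$ of $\Pi_j$.
\item[(2)] If $\Tor_1^H(\Pi,M)=0$, then $\theta(U)\leq0$ for every submodule $U$ of $M$.
\item[(3)] $M$ is semistable if and only if $\T^jM$ is a module for all $j\in\Z$. In particular, $\T$ permutes the stable modules.
\end{itemize}
\end{lem}

\begin{proof}
(1) For $tN>j$, we have $\Hom(\Pi_{tN},\Pi_j)=\mathrm H^0(\T^{tN-j}H)=0$. Hence $\chi(\T^{tN}U)\leq0$, and we apply \eqref{eq:chi}.

(2) As $\Pi$ has flat dimension at most $1$, also $\Tor_1(\Pi,U)=0$. So $\chi(\T^{-tN}U)\geq0$ for all $t\geq0$, and we apply \eqref{eq:chi} again.

(3) If all $\T^jM$ are modules, then $\theta(M)=0$ by \eqref{eq:chi}, and $M$ is semistable by (2). Conversely, let $M$ be semistable. By (1), $\Ext^1(\Pi_j,M)\cong\Hom(M,\Pi_{j-1})^*=0$ for $j\geq1$. The module $M^*$ is semistable for the opposite orientation, so in the same way $\Tor_1(\Pi_j,M)\cong\Ext^1(\Pi_j,M^*)^*=0$.
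\end{proof}

Let $\cV$ be the set of isomorphism classes of stable locally free modules of rank $\delta$. They have dimension $s$.

\begin{prop}\label{prop:generic}
The set $\cV$ is infinite.
\end{prop}

\begin{proof}
Let $U=(U_i)$ be a family of $K[\ep_i]/(\ep_i^{d_i})$-modules. The $H$-module structures on $U$ form a vector space $\Rep(U)$, on which $G(U)=\prod_i\operatorname{Aut}(U_i)$ acts. Define a dimension vector of $\hQ$ by
\[u(i,t)=\dim\ep_i^{t-1}U_i/\ep_i^tU_i.\]
The space of maps intertwining two nilpotent operators with Jordan types $\lambda$ and $\mu$ has dimension $\sum_t\lambda'_t\mu'_t$. Apply this to $\ep_i$ and to the two powers in (P2). We obtain
\[\dim G(U)-\dim\Rep(U)=\widehat q(u),\]
where $\widehat q$ is the Tits form of $\hQ$.

Let $V=(V_i)$ be free of rank $\delta$. Fix a family $U$ of quotients of the $V_i$, different from $0$ and $V$, with $\theta(U)\leq0$. Up to isomorphism, there are finitely many such $U$. We have $0<u<\widehat\delta$, and so $\widehat q(u)\geq1$. Let $Y$ be the variety of triples $(v,w,\varphi)$, where $v\in\Rep(V)$, $w\in\Rep(U)$ and $\varphi\colon v\to w$ is an epimorphism.

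The surjections $\varphi=(\varphi_i)$ form a variety of dimension $\sum_i\delta_i\dim U_i$. Fix $w$ and $\varphi$. Since $V_j$ is free and $\varphi_i$ is onto, the possible $v$ form an affine subspace of codimension $\sum_{(i,j)\in\Omega}|c_{ij}|\delta_j\dim U_i$. Hence
\[\dim Y=\dim\Rep(V)+\dim\Rep(U)+\theta(U).\]
The group $G(U)$ acts freely on $Y$ and fixes $v$. So the image of $Y$ in $\Rep(V)$ has codimension at least $\widehat q(u)-\theta(U)\geq1$. Therefore a general point of $\Rep(V)$ is stable. Finally, $\dim G(V)=\dim\Rep(V)$ and the scalars act trivially, so no orbit is dense.
\end{proof}

\begin{lem}\label{lem:cogen}
Let $\cV'\subset\cV$ be infinite. Then the kernels of the maps $\Pi_j\to V$, for $V\in\cV'$, have zero intersection.
\end{lem}

\begin{proof}
Let $P$ be the intersection, and $U=\Pi_j/P$. Then $U$ embeds in a finite sum of members of $\cV'$. Choose $V\in\cV'$ such that $\T^{-1}V$ is none of these. Then $\T^{-1}V$ has no non-zero map to $U$, and by Lemma \ref{lem:ss} (1) none to $\Pi_j$. For any module $Y$, we have $\Hom(Y,V)\cong\Ext^1(\T^{-1}V,Y)^*$. Hence
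\[-\theta(U)=\dim\Hom(U,V)=\dim\Hom(\Pi_j,V)=-\theta(\Pi_j).\]
So $\theta(P)=0$, and $P=0$ by Lemma \ref{lem:ss} (1).
\end{proof}

\subsection{Central elements}
Let $z\in\Pi_{tN}$ be central and $S$ stable. Evaluation at $z$ is a homomorphism
\[z^S\colon\T^{tN}S=\Hom(\Pi_{tN},S)\longrightarrow S\]
between stable modules. So it is zero or invertible, and $z^S=0$ is at most one linear condition on $z$.

\begin{lem}\label{lem:zeros}
Let $z\in\Pi_{tN}$ be central and non-zero.
\begin{itemize}
\item[(1)] $z$ is a non-zero-divisor in $\Pi$.
\item[(2)] There are at most $t\kappa$ modules $V\in\cV$ with $z^V=0$. If there are $t\kappa$ of them, say $V_1,\dots,V_{t\kappa}$, then $\Pi_{tN}/zH\cong\bigoplus_iV_i^s$.
\item[(3)] The centre of $\Pi$ has dimension exactly $t\kappa+1$ in degree $tN$.
\end{itemize}
\end{lem}

\begin{proof}
(1) By Lemma \ref{lem:cogen}, $z^V$ is invertible for almost all $V\in\cV$. Let $0\neq u\in\Pi_j$. By the same lemma, there is $\varphi\colon\Pi_j\to V$ with $\varphi(u)\neq0$ and $z^V$ invertible. Restriction along $z\colon\Pi_j\to\Pi_{j+tN}$ is the map
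\[\Hom(\Pi_j,z^V)\colon\Hom(\Pi_{j+tN},V)=\Hom(\Pi_j,\T^{tN}V)\longrightarrow\Hom(\Pi_j,V).\]
So $\varphi$ factors through multiplication by $z$, and $zu\neq0$.

(2) Put $M=\Pi_{tN}/zH$. By (1), $\Tor_1(\Pi,M)=0$, $\theta(M)=0$ and $\dim M=t\kappa s^2$. So $M$ is semistable by Lemma \ref{lem:ss} (2). If $z^V=0$, then $\Hom(M,V)=\ker z^V$ has dimension $s$. Thus, for distinct such modules $V_i$, the semisimple object $\bigoplus_iV_i^s$ is a quotient of $M$. Now compare dimensions.

(3) By (2), $t\kappa+1$ linear conditions force $z=0$. The other inequality follows from Proposition \ref{prop:flat} (3).
\end{proof}

\begin{thm}\label{thm:free}
There are central elements $z_1,z_2\in\Pi_{R,N}$ such that $\Pi_R$ is a free module over the polynomial ring $R[z_1,z_2]$, with a finite homogeneous basis in degrees less than $2N$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:flat} and Lemma \ref{lem:zeros} (3), all central elements of $\Pi$ of degree $N$ lift to central elements of $\Pi_R$. As $\Pi_R$ is $R$-free in each degree, it suffices to prove the statement for $\Pi$ over $K$.

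Take distinct $V_1,\dots,V_{2\kappa}\in\cV$. Choose non-zero central $z_1,z_2\in\Pi_N$, with $z_1$ vanishing on $V_1,\dots,V_\kappa$ and $z_2$ vanishing on the others. By Lemma \ref{lem:zeros}, $M=\Pi_N/z_1H$ is a direct sum of copies of $V_1,\dots,V_\kappa$, and $z_2^{V_i}$ is invertible for $i\leq\kappa$. By adjunction, the map $M\to\Pi_N\otimes_HM$, $u\mapsto z_2\otimes u$, is bijective. Tensoring with $\Pi_{j-N}$, we find that
\[z_2\colon(\Pi/z_1\Pi)_j\longrightarrow(\Pi/z_1\Pi)_{j+N}\]
is bijective for $j\geq N$. In particular, $\Pi/(z_1,z_2)$ vanishes in degrees at least $2N$.

It remains to show that this map is injective for $0\leq j<N$. Let $L_j$ be the complex $(z_2,-z_1)\colon\Pi_j^2\to\Pi_{j+N}$, in degrees $0$ and $1$. By the case $j=N$, $L_N$ is quasi-isomorphic to $H$. As the $z_i$ are central, $\T^{j-N}L_j\cong L_N$. So $L_j\cong\T^{N-j}H$, which has no cohomology in degree $0$ by Lemma \ref{lem:T}. Therefore $z_1,z_2$ is a regular sequence on $\Pi$, and the theorem follows.
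\end{proof}

\section{A sheaf of orders on the projective line}\label{sec4}

\subsection{The sheaf $\cA$}
Let $Z$ be the part of the centre of $\Pi_R$ in degrees divisible by $N$, and $X=\Proj Z$. By Theorem \ref{thm:free}, there is a finite map $\pi\colon X\to\Proj R[z_1,z_2]$. Write $\cO_X(1)=\pi^*\cO(1)$.

By Lemma \ref{lem:zeros}, $Z/\ep Z$ is a domain with Hilbert function $t\kappa+1$. So the special fibre of $X$ is an integral curve of arithmetic genus $0$, that is, $\PP^1_K$, and $\cO_X(1)$ has degree $\kappa$ on it. Since $X$ is flat and projective over $R$, it follows that $X\cong\PP^1_R$. We identify the closed points of $X$ with $\PP^1(K)$.

For $j\in\Z$, let $\cA(j)$ be the sheaf on $X$ associated with $\bigoplus_t\Pi_{R,j+tN}$, and put $\cA=\cA(0)$. The rings $\Pi_R[z_i^{-1}]$ are strongly graded. So $\cA(j)$ is an invertible $\cA$-bimodule, and
\begin{equation}\label{eq:twist}
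\cA(i)\otimes_\cA\cA(j)\cong\cA(i+j),\qquad \cA(N)\cong\cA\otimes\cO_X(1).
\end{equation}
For an $\cA$-module $\cF$, write $\cF(j)=\cA(j)\otimes_\cA\cF$. By Theorem \ref{thm:free}, $\cA$ is a maximal Cohen-Macaulay sheaf on the regular scheme $X$, and so is locally free. Its rank is $s^2$, because $\dim\Pi(1)_{tN}=\dim H(1)+t\kappa s^2$.

\begin{thm}\label{thm:derived}
Let $B$ be a commutative noetherian $R$-algebra, and $\cA_B$ the base change of $\cA$.
\begin{itemize}
\item[(1)] $\RG\colon D^b(\coh\cA_B)\to D^b(\md\Lambda_B)$ is an equivalence. It takes the twist $\cF\mapsto\cF(-1)$ to $\T=\RHom(\Pi_{B,1},-)$.
\item[(2)] If $B$ is a field or $B=R_k$, then the sheaves of finite length correspond to the modules $M$ such that $\T^jM$ is a module for all $j\in\Z$.
\end{itemize}
\end{thm}

\begin{proof}
(1) For $j\geq0$, Theorem \ref{thm:free} shows that $\pi_*\cA_B(j)$ is a sum of line bundles of degree at least $-1$, and that $\RG(\cA_B(j))=\Pi_{B,j}$. In particular, the derived endomorphism ring of $\cA_B$ is $\Lambda_B$. By Proposition \ref{prop:flat} (2),
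\begin{equation}\label{eq:gen}
\cA_B\otimes^{\mathrm L}_{\Lambda_B}\Pi_{B,j}\cong\cA_B(j),
\end{equation}
and $\cA_B(N)$ lies in the thick subcategory generated by $\cA_B$.

Let $\cF$ be a complex of quasi-coherent $\cA_B$-modules. By Beilinson's description of the derived category of $\PP^1_B$, the complex $\pi_*\cF$ is zero (resp. bounded and coherent) if and only if both $\RG(\cF)$ and $\RG(\cF(-N))$ are zero (resp. bounded and finitely generated). By the above, it suffices to test $\RG(\cF)$. So $\cA_B$ is a compact generator, $\RG$ is an equivalence of unbounded derived categories \cite{Ke}, and it restricts as claimed. The statement on twists follows from \eqref{eq:gen} by adjunction.

(2) If $\cF$ has finite length, then all $\RG(\cF(j))$ are in degree $0$. Conversely, suppose that they are. Taking $j\gg0$ shows that $\cF$ is a sheaf. Its Hilbert polynomial has degree at most one and is non-negative on $\Z$. So it is constant, and $\cF$ has finite length.
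\end{proof}

\subsection{Regular modules}
For $x\in\PP^1(K)$, let $\cO_x\cong K[[\ep,t]]$ be the completed local ring of $X$, and let $A_x$ be the basic algebra of the completed stalk of $\cA$. We call $x$ \emph{exceptional} if $\cA$ is not Azumaya at $x$.

\begin{thm}\label{thm:class}\quad
\begin{itemize}
\item[(1)] Only finitely many points are exceptional. For all $x$, the centre of $A_x$ is $\cO_x$, and $A_x=\cO_x$ if $x$ is not exceptional.
\item[(2)] The preprojective $H(k)$-modules correspond to the summands of the sheaves $\cA_{R_k}(j)$ with $j\geq0$, and the preinjective ones to the summands of $\cA_{R_k}(j)[1]$ with $j<0$.
\item[(3)] The additive category generated by the regular $\tau$-locally free $H(k)$-modules is equivalent to the direct sum, over $x\in\PP^1(K)$, of the categories of $A_x/\ep^kA_x$-modules of finite length and finite projective dimension.
\end{itemize}
\end{thm}

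\begin{proof}
(1) By Lemma \ref{lem:ss} and Theorem \ref{thm:derived}, the stable $H(1)$-modules are the spaces of sections of the simple $\cA$-modules. A member of $\cV$ is thus a simple module of dimension $s$ over a fibre of $\cA$, which has dimension $s^2$. This fibre is a matrix algebra. As the Azumaya locus is open, the first claim follows. The others hold because $\cO_x$ is normal and complete, with algebraically closed residue field.

(2) follows from Lemma \ref{lem:T} (1).

(3) Let $\cF$ have finite length and $M=\RG(\cF)$. If $\cF$ has finite projective dimension over the stalks, then it is compact, and so $M$ is perfect. If $M$ is perfect, then $\Ext^2(\cF,-)$ vanishes on simple sheaves, and so $\cF$ has projective dimension at most $1$. Now apply Proposition \ref{prop:gls} (1), Lemma \ref{lem:T} (2) and Theorem \ref{thm:derived} (2).
\end{proof}

\begin{thm}\label{thm:period}
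Let $K$ be any field, and $M$ a regular $\tau$-locally free $H(k)$-module. Then $\tau^NM\cong M$, and $M$ lies in a stable tube whose rank divides $N$.
\end{thm}

\begin{proof}
The functor $\T$ commutes with field extensions. By Lemma \ref{lem:T} (2) and the Noether-Deuring Theorem, we may assume for the first claim that $K$ is algebraically closed. Then $M$ corresponds to a sheaf of finite length. By \eqref{eq:twist}, $\tau^N$ corresponds to tensoring with a line bundle on $X$, which is trivial near the support. So $\tau^NM\cong M$. A component containing a $\tau$-periodic $\tau$-locally free module is a tube by \cite[Proposition 3.5]{LS}.
\end{proof}

\section{The exceptional points}\label{sec5}

From now on, $\operatorname{char}K\neq2,3$. The aim of this section is the following result, which together with Theorem \ref{thm:class} gives Theorem \ref{C}.

\begin{thm}\label{thm:local}
For every $x$, there is an isomorphism $A_x\cong A(p,r)$ under which $\ep=a^m-b^l$. The exceptional points and their parameters are those of Table \ref{tab}, and $(p,r,m,l)=(1,1,1,1)$ at all other points. Every $\tau$-locally free module $M$ at $x$ satisfies $\tau^{pr}M\cong M$.
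\end{thm}

\subsection{The quiver of $A_x$}

\begin{lem}\label{lem:ext}
Let $S$ and $S'$ be stable $H(1)$-modules. Over $\Lambda_R$, we have $\Ext^i(S,S')=0$ for $i>2$, $\Ext^2(S,S')\cong\Hom(S',\T S)^*$, and
\[\dim\Ext^1(S,S')=\dim\Hom(S,S')+\dim\Hom(S',\T S).\]
\end{lem}

\begin{proof}
$\Lambda_R$ is the tensor algebra over $\prod_iK[[\ep_i]]$ of a bimodule $W$ which is projective on both sides. The standard resolution gives a triangle
\[\RHom_{\Lambda_R}(S,S')\to\RHom_{\prod K[[\ep_i]]}(S,S')\to\RHom_{\prod K[[\ep_i]]}(W\otimes S,S').\]
The last two terms are in degrees $0$ and $1$, and have Euler characteristic $0$. So the first has no cohomology above degree $2$, and has Euler characteristic $0$.

Let $\omega=\Hom_R(\Lambda_R,R)$. The $R$-dual of $\RHom(S,S')$ is $\RHom(S',\omega\otimes^{\mathrm L}S)$. On complexes with cohomology of finite length, the $R$-dual is $(-)^*[-1]$. Moreover, $\omega\otimes^{\mathrm L}S=H(1)^*\otimes^{\mathrm L}_{H(1)}S=\T S[1]$. This gives $\Ext^2$, and then $\Ext^1$.
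\end{proof}

By Theorem \ref{thm:derived} for $B=R$, these are also the extension groups between simple $A_x$-modules. The algebra $A_x$ is connected, as its centre is local. So its simple modules form a single $\T$-orbit $S_i$, $i\in\Z/p$, with $S_{i+1}=\T S_i$. Moreover, $A_x$ has global dimension $2$, and its quiver is that of $A(p,r)$. Until the end of this section, $e_i$ and $P_i=A_xe_i$ refer to these vertices. The twist permutes the $P_i$, so they have the same rank over $\cO_x$.

\subsection{The generic fibre}\label{sec:generic}
The algebra $\Lambda_F$ is tame hereditary, and is given by a valued quiver with the root system of $C$, see \cite{GLS3}. By Lemma \ref{lem:unfold}, $\Lambda_{\overline F}\cong\overline F\hQ$, and $\T$ is the derived AR-translation over $\overline F$, hence also over $F$. So Theorem \ref{thm:derived} (2) identifies the tubes of these two algebras with the closed points of $X_F$ and $X_{\overline F}$, respectively. The mouth modules are the simple sheaves. Call the rank of the tube at $\xi\in X(\overline F)$ the \emph{weight} of $\xi$. We need three facts.
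\begin{itemize}
\item[(W1)] $x$ is exceptional if and only if a point of weight greater than $1$ specialises to $x$.
\item[(W2)] The points of weight greater than $1$ are rational over $F(\ep^{1/12})$.
\item[(W3)] Suppose that $A_x\cong A(p,r)$ with $\ep=a^m-b^l$. Among the points specialising to $x$, there are $m/r$ points of weight $pr$ on the curve $b^{pr}=0$, and $l/(pr)$ points of weight $r$ on the curve $a^r=0$. All others have weight $1$. Over $F$, only the first curve can carry more than one simple sheaf.
\end{itemize}
For (W1), note that $\cA$ is Azumaya at $\xi$ exactly when $\xi$ has weight $1$, since the simple sheaf then has dimension $s$. The non-Azumaya locus is the divisor of the determinant of $\cA\otimes\cA^{\mathrm{op}}\to\mathcal{E}nd(\cA)$, and it does not contain the special fibre. Fact (W2) holds since $\Lambda_F$ becomes the path algebra of $\hQ$ over that field, and the mouth modules of its inhomogeneous tubes are defined over any field. For (W3), $A(p,r)$ is Azumaya where $a$ and $b$ are invertible. On the two curves, the normal element $b$, resp. $a$, kills the simple modules, which can then be read off from $A(p,r)/(b)$ and $A(p,r)/(a)$.

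\subsection{Points with $p\geq2$}

\begin{prop}\label{prop:p2}
Let $p\geq2$. Then $A_x\cong A(p,r)$ with $\ep=a^m-b^l$, where $l=p$ if $r=1$. The modules $E_i=P_i/A_xbe_i$ become, over $F$, the mouth modules of a tube of $\Lambda_F$ of rank $p$. Their roots $\beta_i$ satisfy
\begin{equation}\label{eq:beta}
\langle\beta_i,\beta_i\rangle=m,\qquad\sum_i\beta_i=(m/r)\delta,
\end{equation}
where $\langle-,-\rangle$ is the Euler form of $\Lambda_F$. This gives a bijection between the points with $p\geq2$ and the inhomogeneous tubes of $\Lambda_F$.
\end{prop}

\begin{proof}
Write $A=A_x$.

(1) \emph{The element $b$.} Let $J$ be the ideal generated by all $e_jAe_i$ with $i\neq j$, and put $E_i=P_i/Je_i$. As $\Ext^1(S_i,S_i)=K$ and $\Ext^2(S_i,S_i)=0$, the algebra $A/J$ is a product of $p$ power series rings $K[[a]]$.

Some element of the maximal ideal of $\cO_x$ acts injectively on $E_i$. On $\Ext^2(E_i,S_j)$ it acts both surjectively and as zero, so this group vanishes. Thus $Je_i$ is projective. It has the same rank as $P_i$, and so is indecomposable. It contains the arrow $b_i\colon i\to i+1$, which is not in the square of the radical and therefore generates it. The same holds for right modules.

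Hence $b=\sum b_i$ is a non-zero-divisor with $J=Ab=bA$. Conjugation by $b$ is an automorphism $\sigma$ of $A$ with $\sigma(e_i)=e_{i+1}$. Put $\Gamma=e_0Ae_0$ and $\gamma=b^pe_0$. Then $\Gamma/\gamma\Gamma=K[[a]]$.

(2) \emph{The tube.} We have $\ep\neq0$ in $K[[a]]$. Otherwise $E_0$ would give a non-zero module over the simple algebra $A\otimes\operatorname{Frac}(\cO_x/\ep)$ which is killed by $e_1$. Let $m$ be the order of $\ep$ in $K[[a]]$. The modules $E_i[\ep^{-1}]$ are simple, pairwise non-isomorphic, and cyclically permuted by the twist. So they are the mouth modules of a tube of rank $p$. They are rigid, and their endomorphism field $K((a))$ has degree $m$ over $F$. Therefore $m=\langle\beta_i,\beta_i\rangle$ is an entry of $D$, and $m\leq4$.

(3) \emph{The relations.} Let $\mathfrak p=(z)$ be the kernel of $\cO_x\to K[[a]]$. By (2), the $E_i[\ep^{-1}]$ are all the simple $A_{\mathfrak p}$-modules. So $\Gamma_{\mathfrak p}$ is local, with radical $\gamma\Gamma_{\mathfrak p}$. Write $z=\gamma^jw$ with $w\in\Gamma\setminus\gamma\Gamma$. Then $w$ is invertible at $\mathfrak p$, and also at every other prime of height one, because $z$ is. As $\Gamma$ is free over $\cO_x$, $w$ is a unit.

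Let $f\leq m$ be the degree of $K((a))$ over the residue field of $\mathfrak p$. Then $\Gamma$ is an order in a central simple algebra of dimension $jf$. The elements $1,\gamma,\dots,\gamma^{j-1}$ are independent over $\cO_x$, as their $\gamma$-adic valuations are distinct modulo $j$. So $j^2\leq jf$, and $j\leq4$ is invertible in $K$.

The unit $w$ commutes with $\gamma$, and has a $j$-th root in the closed subalgebra which it generates. Multiplying $b_0$ by this root, we may assume that $\gamma^j=z$. Then $\sigma^p$ has order dividing $j$ on $\Gamma$. By averaging, we find a lift $a_0\in\Gamma$ of a uniformiser of $K[[a]]$ such that $\sigma^p(a_0)=\zeta a_0$, where $\zeta$ has some order $r$ dividing $j$. Put $a_i=\sigma^i(a_0)$ for $0\leq i<p$. This defines a homomorphism $A(p,r)\to A$. It is bijective modulo $b$, and so is bijective.

(4) \emph{The element $\ep$.} Now $\cO_x=K[[u,v]]$, with $u=a^r$ and $v=b^{pr}$. The series $\ep(u,0)$ has order $\mu=m/r$. Let $\lambda$ be the order of $\ep(0,v)$. Since $\ep$ is a regular parameter, $\mu=1$ or $\lambda=1$. If $r=1$, we can arrange that $\lambda=1$, replacing $a$ by $a+v$ if necessary. If $r>1$, then $A$ is not Azumaya along $u=0$. This curve is therefore not the special fibre, and its degree $\lambda$ over $R$ divides $12$ by (W2).

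In all cases, $\ep=gu^\mu-hv^\lambda$ for units $g,h\in\cO_x$. Multiplying $a$ by $g^{1/m}$ and $b_0$ by $h^{1/(r\lambda)}$, we get $\ep=a^m-b^l$ with $l=pr\lambda$.

(5) Over $\overline F$, the modules $E_i$ split into the mouth modules of $m/r$ tubes, by (W3). The mouth of each tube of $\hQ$ adds up to $\widehat\delta$, and \eqref{eq:beta} follows.

Finally, consider an inhomogeneous tube of $\Lambda_F$, whose point specialises to some $x$. Lattices in its mouth modules reduce modulo $\ep$ to modules at $x$. If $A_x$ had only one simple module, their dimension vectors would be proportional, which is impossible for distinct positive real roots. So $p\geq2$ at $x$, and by (W3) the tube is the one found in (2).
\end{proof}

\subsection{Points with $p=1$}\label{sec:p1}
If the diagram of $C$ is a tree, then the pairs $(A_x,\ep)$ do not depend on $\Omega$. Indeed, up to signs of arrows, a change of orientation only shifts the degrees in $e_i\Pi_Re_j$ by $h(i)-h(j)$, for some function $h$ on the vertices of $C$. This changes neither the graded centre nor the categories of graded modules over the strongly graded rings $\Pi_R[z^{-1}]$, for homogeneous $z\in Z$ of positive degree. So we may choose the orientation.

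In each of the following three types, we give a stable module $S$ and compute the category of $\Lambda_R$-modules filtered by $S$. It is the category of finite length modules over a local algebra $K\langle\langle y_1,y_2\rangle\rangle/(\rho)$, with $\rho$ of order two. Then $\T S\cong S$ by Lemma \ref{lem:ext}, and so this algebra is $A_x$ for a point $x$ with $p=1$. We use that a map which is bijective on $S$ is bijective on every module filtered by $S$.

\subsubsection*{Type $\type{C}_n$}
Take the orientation $1\to2\to\dots\to n+1$, so that $\theta(M)=\dim M_1-\dim M_{n+1}$. Let $S$ have $K$ at each vertex, the identity on each arrow, and zero loops. In a module filtered by $S$, identify all the spaces along the arrows, and put $y_1=\ep_1$ and $y_2=\ep_{n+1}$. The relations become $y_1^2=y_2^2=\ep$. With $a=(y_1+y_2)/2$ and $b=\sqrt{-1}\,(y_1-y_2)/2$, they read $ba=-ab$ and $\ep=a^2-b^2$. The parameters are $(1,2,2,2)$.

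\subsubsection*{Type $\type{BC}_1$}
Take $\alpha\colon1\to2$, so that $\theta(M)=2\dim M_1-\dim M_2$. Let $S$ have dimension vector $(1,2)$, with $S_2=\alpha S_1\oplus\ep_2\alpha S_1$ and $\ep_2^2=0$. In a module filtered by $S$, we have $M_2=\alpha M_1\oplus\ep_2\alpha M_1$, and
\[\ep_2=\begin{pmatrix}0&y_1\\1&y_2\end{pmatrix}.\]
The relation $\ep_2^4\alpha=\alpha\ep_1$ becomes $y_1y_2+y_2y_1+y_2^3=0$ and $\ep=y_1^2+y_1y_2^2$. With $a=y_1+y_2^2/2$ and $b=y_2/\sqrt2$, we get $ba=-ab$ and $\ep=a^2-b^4$. The parameters are $(1,2,2,4)$.

\subsubsection*{Type $\type{G}_{22}$}
Take $1\to2\leftarrow3$, so that $\theta(M)=\dim M_1-2\dim M_2+3\dim M_3$. Let $S$ have dimension vector $(1,2,1)$, with $S_2=S_1\oplus S_3$ and $\ep_2$ mapping $S_3$ onto $S_1$. In a module filtered by $S$, we have $M_2=M_1\oplus M_3$. Identifying $M_3$ with $M_1$ by the corner entry of $\ep_2$, we can write
\[\ep_2=\begin{pmatrix}y_1&1\\0&y_2\end{pmatrix}.\]
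The relations become $y_1^2+y_1y_2+y_2^2=0$ and $\ep=y_1^3$, and these imply $y_1^3=y_2^3$. Let $\zeta$ be a primitive cube root of unity, and put
\[a=\zeta(y_1-\zeta y_2)/(\zeta-1),\qquad b=(y_1-\zeta^2y_2)/(\zeta-1).\]
The first relation becomes $ba=\zeta ab$. Also $y_1=a-b$, so that $\ep=a^3-b^3$. The parameters are $(1,3,3,3)$.

\subsection{Proof of Theorem \ref{thm:local}}
The mouth roots of the inhomogeneous tubes of $\Lambda_F$ are listed in \cite[\S 6]{DR}. For the non-simply laced types, see also \cite[\S 5]{LS}. By \eqref{eq:beta}, they determine $p$, $m$ and $r$ at all points with $p\geq2$, and the values are those of Table \ref{tab}. When $r=1$, also $l=p$. It remains to find $l$ when $r>1$, and to exclude further points with $p=1$. For this, compare (W3) with the weights of $\hQ$.

In the simply laced types and in types $\type{B}_n$, $\type{CD}_n$, $\type{F}_{41}$ and $\type{G}_{21}$, the points with $p\geq2$ account for all the weights. In types $\type{C}_n$, $\type{BC}_1$ and $\type{G}_{22}$, they do so together with the point of \S\ref{sec:p1}. In types $\type{BD}_n$ and $\type{F}_{42}$, the curves $b^{pr}=0$ leave a single point, of weight $2$. It must lie on the curve $a^r=0$ through the point with $r=2$, and so $l=pr$ there.

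In type $\type{BC}_n$ with $n\geq2$, two points of weight $2$ are left, and at least one lies on the curve $a^r=0$. Orient $\hQ$ so that its four leaves are sinks. The mouth modules of its two tubes of rank $2$ are the four thin modules supported everywhere except at one leaf at each end. The Galois group permutes the leaves through a $4$-cycle which exchanges the two ends, so it is transitive on these four modules. Thus the two points are conjugate, both lie on the curve, and $l=2pr=4n$.

By (W1), there are no other exceptional points. At the remaining points, $A_x=\cO_x$, which is $A(1,1)$ with $\ep=a-b$ for suitable coordinates.

Finally, $\tau$ is given at $x$ by an invertible $A_x$-bimodule on which $\cO_x$ acts centrally. By the Skolem-Noether Theorem, this bimodule is isomorphic to a fractional ideal. It is reflexive, and so is determined by its localisations at primes of height one. There $A_x$ is either Azumaya, or hereditary with radical generated by $a$ or $b$. The invertible ideals of these local orders are the powers of the radical \cite[\S 39]{Re}. As $\cO_x$ is factorial, the bimodule is isomorphic to $a^ib^jA_x$ for some $i,j$. Its $pr$-th power is trivial, because $a^{pr}$ and $b^{pr}$ are central. \qed

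\begin{example}
At a non-exceptional point, $A_x/\ep^kA_x\cong R_k[[t]]$. The $\tau$-locally free modules of rank $j\delta$ there are the similarity classes of indecomposable nilpotent $j\times j$ matrices over $R_k$, and all their tubes are homogeneous.

Now let $k=1$, and let $x$ have $r=1$ and $m>1$. The modules $P_i/(\ep,a)P_i$ are locally free of rank $\delta$, and form a $\tau$-orbit of length $p$. Such a point exists exactly in types $\type{B}_n$, $\type{CD}_n$, $\type{F}_{41}$ and $\type{G}_{21}$. These are the four types in which Lin-Su found inhomogeneous tubes with mouth modules of rank $\delta$.
\end{example}

\section{Rank vectors of regular $\tau$-locally free modules}\label{sec6}

Fix $x$ and $k$, and put $\overline A=A(p,r)/(a^m-b^l)^k$. If $p\geq2$, the module $\overline Ae_i/\overline Abe_i=E_i/\ep^kE_i$ has rank vector $\beta_i$. Its composition factors are all isomorphic to $S_i$.

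\begin{thm}\label{thm:rank}\quad
\begin{itemize}
\item[(1)] The rank vector of a $\tau$-locally free $H(k)$-module at $x$ lies in $\Z\delta$ if $p=1$, and in $L_x=\Z\delta+\sum_i\Z\beta_i$ if $p\geq2$.
\item[(2)] If $p\geq2$ and $kml>m+l$, then every element of $L_x$ is congruent modulo $\Z\delta$ to such a rank vector.
\end{itemize}
\end{thm}

\begin{proof}
(1) If $p=1$, then $M$ and $\tau M$ have the same composition factors. So $\rankv M$ is fixed by $c$, and is a multiple of $\delta$.

Let $p\geq2$, and take a projective resolution $0\to P'\to P\to M\to0$ over $\overline A$. The modules $P$ and $P'$ have the same number of indecomposable summands. So there is an embedding $P\to P'$ given by powers of $b$, and the rank vector of its cokernel is in $\sum\Z\beta_i$. The composite $\varphi\colon P\to P$ commutes with the maps $b\colon e_iP\to e_{i+1}P$, which are injective with cokernels of finite length. By the Snake Lemma, all the $S_i$ have the same multiplicity in $\operatorname{coker}\varphi$. By \eqref{eq:beta}, the rank vector of $\operatorname{coker}\varphi$ is proportional to $\delta$, and so lies in $\Z\delta$. This proves (1).

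(2) We work with the uncompleted version of $\overline A$, graded by $\deg a=l$ and $\deg b=m$. It has a basis $a^ub^ve_i$ with $0\leq u<km$ and $v\geq0$. So $b$ is a normal non-zero-divisor, and
\[w=a^{km-1}b^{-1}\in\overline A[b^{-1}]\]
satisfies $we_i\notin\overline A$ for all $i$. Its degree $h=kml-m-l$ is positive.

Choose positive integers $n_1,\dots,n_t$ such that the sequence $jh+mn_j$ is strictly decreasing. Let $M$ be the graded module with generators $g_j$, of degree $jh$ and at the vertex $-j$, and with relations
\[b^{n_1}g_1=0,\qquad b^{n_j}g_j=(b^{n_j}w)\,g_{j-1}\quad(2\leq j\leq t).\]
Let $M_j$ be the submodule generated by $g_1,\dots,g_j$. The matrix of relations is triangular with injective diagonal entries. So $M$ has finite length and projective dimension $1$, and
\[U_j=M_j/M_{j-1}\cong\overline Ae_{-j}/\overline Ab^{n_j}e_{-j}.\]

We claim that there is no non-zero map $U_i\to U_j$ of degree $0$ for $i\neq j$. For $i<j$, this is clear from the degrees of the generators. For $i>j$, suppose that $g_i\mapsto ug_j$. The relation of $U_i$ has smaller degree than that of $U_j$, so $b^{n_i}u=0$ in $\overline A$, and $u=0$.

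Similarly, a graded splitting of $M_j/M_{j-2}\to U_j$ would give $u\in\overline A$ with $b^{n_j}(w-u)e_{1-j}=0$. This is impossible, as $we_{1-j}\notin\overline A$.

By the claim, an endomorphism of $M$ of degree $0$ preserves all $M_j$, and acts on each $U_j$ by a scalar. As the extensions do not split, these scalars are equal. So $M$ is indecomposable as a graded module, and hence indecomposable \cite{GG}. By Theorem \ref{thm:class}, it corresponds to a $\tau$-locally free module, with rank vector
\[\sum_{j=1}^t\big(\beta_{-j}+\beta_{1-j}+\dots+\beta_{n_j-1-j}\big).\]
Modulo $\Z\delta$, the $j$-th term is $0$ if $n_j\equiv0\pmod p$, and is $\beta_{-j}$ if $n_j\equiv1\pmod p$. We may choose $t$ and these residues freely, so every non-negative combination of the $\beta_i$ occurs. Since $\sum_i\beta_i\in\Z\delta$, this gives all classes.
\end{proof}

\subsection{A remark}
\begin{itemize}
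\item[(1)] Theorem \ref{C} is a classification by an equivalence of categories, and not a list of normal forms. For $k\geq2$, such a list would include the similarity classes of matrices over $R_k$. Likewise, Theorem \ref{D} does not say which multiples of $\delta$ may be added to a given class.
\item[(2)] Theorems \ref{A} and \ref{B} hold in every characteristic. In characteristic $2$ and $3$, we have not determined all the algebras $A_x$, although the three presentations in $y_1,y_2$ of \S\ref{sec:p1} remain valid.
\end{itemize}

\end{document}
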